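\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}

\newcommand{\tref}[1]{Theorem~\ref{#1}}
\newcommand{\cref}[1]{Corollary~\ref{#1}}
\newcommand{\lref}[1]{Lemma~\ref{#1}}

\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\scrc{{\mathcal C}} \def\scrg{{\mathcal G}} \def\scrk{{\mathcal K}}
\def\scrn{{\mathcal N}} \def\scro{{\mathcal O}}
\def\Lg{{\mathfrak g}} \def\Ln{{\mathfrak n}} \def\Ls{{\mathfrak s}}
\def\tg{{\tilde g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Analytic counterexamples on Euclidean spaces]
{Analytic counterexamples to freeness on Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
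We show that P.~Olver's freeness conjecture for higher order frame bundles
fails for effective $C^\omega$ actions of $\Z$ on $\R^2$, of $\R$ on $\R^3$,
and of every connected Lie group with noncompact center on some Euclidean
space. The dimensions $2$ and $3$ are minimal. For jets of submanifolds of any
given dimension, no hypothesis on the center is needed: every noncompact
connected Lie group has a $C^\omega$ counterexample on a Euclidean space.
Among connected groups, that form of the conjecture holds exactly for the
compact ones.
\end{abstract}

\maketitle

\section{Introduction}

P.~Olver conjectured that an effective action of a Lie group, once prolonged
to jets of high enough order, is free on some nonempty open set. The jets may
be taken to be frames, or jets of $p$-dimensional submanifolds. We call the
resulting statements the frame conjecture and the $p$-jet conjecture; both are
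made precise in \S\ref{s-notation}.

S.~Adams \cite[Theorem 18.1]{A1} disproved the frame conjecture for every Lie
group $G$ whose center has an infinite cyclic closed subgroup. His action is
$C^\infty$, on a manifold of dimension $\dim G+4$. In \cite{A2} he gave a
$C^\omega$ counterexample for $\Z$, on a $3$-manifold with infinitely
generated fundamental group; it can be induced to the same groups. Both notes
raise the question of a $C^\omega$ counterexample on a contractible manifold
such as $\R^4$. As partial progress, \cite{A2} reports an unpublished example
of D.~Morris for a semigroup acting on $\R$.

In the other direction, the frame conjecture holds for connected groups with
compact center \cite{A3}. Both conjectures become true if ``open'' is replaced
by ``comeager'' \cite{AO,A4}. The submanifold version is left open for groups
with compact center, and \cite{A4} asks whether it holds for any Lie group.

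This note proves the following. All the actions listed are $C^\omega$ and
effective.
\begin{itemize}
\item \tref{t-induced} has the hypothesis of \cite[Theorem 18.1]{A1} and gives
its conclusion analytically, in dimension $\dim G+2$. In particular, $\Z$ has
a counterexample on $\R^2$.
\item By \tref{t-center}, every connected Lie group with noncompact center has
a counterexample to the frame conjecture on a Euclidean space. For the group
$\R$, the space is $\R^3$. The dimensions $2$ and $3$ cannot be lowered, even
for $C^\infty$ actions (\lref{l-low}).
\item By \tref{t-jets}, for each $p\ge1$, \emph{every} noncompact connected
Lie group has a counterexample to the $p$-jet conjecture on a Euclidean space.
This includes groups, such as $\mathrm{SL}_n(\R)$, for which the frame
conjecture is true. Here the action depends on $p$.
\end{itemize}
Compact groups are easily handled, so we determine the connected groups that
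satisfy the $p$-jet conjecture (\cref{c-class}).

From \cite{A1,A2} we take the plan of creating degenerate periodic orbits one
at a time, by changes made farther and farther away, and the use of induced
actions. The new difficulty is that analytic changes cannot be localized. We
therefore need a supply of periodic orbits that survives approximation, and we
get it from hyperbolic dynamics. Our starting map is a variant of Katok's
slowed-down toral automorphism \cite{Ka}. We control it by a Lyapunov
quadratic form, following Lewowicz \cite{Le}. The stability of such maps under
perturbations that fix finitely many jets, and the use of this to get analytic
models, go back to \cite{GK,Ge,LL}; see \cite{AP} for surfaces with boundary.
Analytic approximation is done by Gaussian convolution, as in \cite{Wh}. For
\tref{t-jets}, we replace induction of actions by a skew product whose
holonomies have prescribed jets. Prescribing jets of a real suspension function
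is an idea of J.~Pohjanpelto, recorded in \cite{A4}.

\section{Notation and terminology}\label{s-notation}

Lie groups are real. Manifolds and maps are $C^\infty$ unless we say
otherwise. Two maps {\bf agree to order $k$} at a point if they have the same
$k$-jet there. As in \cite{A1}, an action is {\bf fixpoint rare} if only the
identity element fixes a nonempty open set pointwise. An effective $C^\omega$
action on a connected manifold is fixpoint rare.

Let $T_p^kM$ be the manifold of $k$-jets at $0$ of maps $\R^p\to M$. The jets
of immersions form an open subset. For $p=\dim M$, this subset is the frame
bundle $F_kM$. For $1\le p<\dim M$, its quotient by reparametrization is the
submanifold jet bundle $J^k(M,p)$.

The {\bf frame conjecture} for $G$ says that each fixpoint rare action of $G$
on a manifold $M$ is, for some $k$, free on a nonempty open subset of $F_kM$.
The {\bf $p$-jet conjecture} for $G$ says the same of $J^k(M,p)$, whenever
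$\dim M>p$.

We call an action on $M$ {\bf $p$-degenerate} if, for every $k\ge0$, the
points of $T_p^kM$ with noncompact stabilizer are dense. Such points are then
dense in $J^k(M,p)$ if $p<\dim M$, and in $F_kM$ if $p=\dim M$. So a fixpoint
rare $p$-degenerate action contradicts the corresponding conjecture. The
product of a $p$-degenerate action and a trivial action is $p$-degenerate.

A point is {\bf $k$-flat} for a diffeomorphism $f$ if it is periodic, of least
period $q$, and $f^q$ agrees with the identity to order $k$ there. A point is
{\bf $k$-flat} for a flow $\Phi$ if it is periodic and not stationary, its
least period $q$ is an integer, and $\Phi_q$ agrees with the identity to order
$k$ there. Each property is shared by all points of an orbit.

We write $B(R)\subseteq\R^n$ and $B_\C(R)\subseteq\C^n$ for the open balls of
radius $R\ge0$ about $0$. A map $\R^n\to\R^{n'}$ is {\bf entire} if it extends
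holomorphically to $\C^n$; the extension gets the same name.

We use the following standard theorems.
\begin{itemize}
\item[(T1)] A $C^\omega$ manifold diffeomorphic to $\R^n$ is $C^\omega$
diffeomorphic to $\R^n$ (by \cite{Gr} and Whitney approximation). We call it a
{\bf Euclidean space}.
\item[(T2)] A diffeomorphism of a closed $2$-disk that is the identity near
the boundary is joined to the identity by a smooth isotopy that is the
identity near the boundary \cite{Sm}.
\item[(T3)] In a manifold with boundary, a diffeomorphism between
neighborhoods of the boundary that fixes the boundary pointwise agrees, near
the boundary, with a global diffeomorphism (uniqueness of collars,
\cite[\S6]{Mu}).
\item[(T4)] A connected Lie group $G$ has a compact subgroup $K$ such that
$G/K$ is a Euclidean space \cite[Chapter 14]{HN}.
\item[(T5)] A connected Lie group with a bi-invariant Riemannian metric is the
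direct product of a compact group and a vector group \cite[Lemma 7.5]{Mi}.
\end{itemize}

\section{Approximation with constraints}\label{s-approx}

Let a compact group $K$ act orthogonally on $\R^n$ and $\R^{n'}$. Let $\scrc$
be the space of compactly supported equivariant maps $\R^n\to\R^{n'}$. A
sequence converges in $\scrc$ if its supports lie in one compact set and all
its derivatives converge uniformly. For any equivariant
$\alpha:\R^n\to\R^{n'}$, we carry this notion over to $\alpha+\scrc$.

Let $J$ map $\alpha+\scrc$ to a finite dimensional manifold $Y$. We call $J$
{\bf regular} if, for all $d$ and all $\beta_0,\dots,\beta_d\in\scrc$, the map
$$s\,\mapsto\,J\Big(\alpha+\beta_0+\sum_{i=1}^d s_i\beta_i\Big)\,:\,\R^d\to Y$$
is $C^1$ and depends sequentially continuously on $(\beta_0,\dots,\beta_d)$,
for $C^1$ convergence on compact sets. We call $J$ {\bf submersive at
$\alpha$} if one of these maps with $\beta_0=0$ has surjective derivative at
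$0$. In both of our applications, $J$ records finitely many jets of solutions
of an ODE whose coefficients are affine in $\alpha$. Regularity is then the
usual dependence of solutions on coefficients and parameters.

\begin{lem}\label{l-approx}
Let $J$ be regular and submersive at $\alpha$. Let $R,R'\ge0$. Assume
$\alpha=\omega$ on $B(3R)$, where $\omega$ is entire and equivariant. Then
there are $\alpha_j\to\alpha$ in $\alpha+\scrc$, and entire equivariant maps
$\omega_j$, such that
\begin{itemize}
\item[(i)] $J(\alpha_j)=J(\alpha)$,
\item[(ii)] $\alpha_j=\omega_j$ on $B(3R')$, and
\item[(iii)] $\omega_j\to\omega$ uniformly on $B_\C(R)$.
\end{itemize}
\end{lem}

\begin{proof}
For $\beta\in\scrc$, put
$$(\scrg_j\beta)(z):=(j/\pi)^{n/2}\int_{\R^n}\beta(y)\,
e^{-j\sum_i(z_i-y_i)^2}\,dy.$$
These maps are entire and equivariant, and they converge to $\beta$ uniformly
on $\R^n$, with all derivatives. If $z\in B_\C(R)$ and $|y|\ge3R$, then
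$\re\sum(z_i-y_i)^2\ge3R^2$. So, if $\beta=0$ on $B(3R)$, then
$\scrg_j\beta\to0$ uniformly on $B_\C(R)$.

Choose $\beta_1,\dots,\beta_d$ so that $F(s):=J(\alpha+\sum s_i\beta_i)$ has
invertible derivative at $0$. Choose compactly supported radial functions
$\chi,\chi_1$, with $\chi=1$ on $B(3R')\cup\bigcup\supp\beta_i$ and $\chi_1=1$
on $\supp\chi$. Then $\chi\scrg_j\beta_i\to\beta_i$ in $\scrc$. By regularity,
we may therefore assume that $\beta_i=\chi\tau_i$, with $\tau_i$ entire and
equivariant. Put
$$\omega_{j,s}:=\omega+\scrg_j(\chi_1(\alpha-\omega))+\sum s_i\tau_i,
\qquad\alpha_{j,s}:=\alpha+\chi(\omega_{j,s}-\alpha).$$
We have $\alpha_{j,s}=\alpha_{j,0}+\sum s_i\beta_i$ and
$\alpha_{j,0}\to\alpha$. Hence the maps $s\mapsto J(\alpha_{j,s})$ converge to
$F$ in $C^1$ near $0$. By the Inverse Function Theorem, for large $j$, there
are $s(j)\to0$ with $J(\alpha_{j,s(j)})=F(0)$. Take
$\alpha_j:=\alpha_{j,s(j)}$ and $\omega_j:=\omega_{j,s(j)}$.
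\end{proof}

\section{The disk $D$ and the form $Q$}\label{s-disk}

The symmetric matrix
$A:=\left(\begin{smallmatrix}17&4\\4&1\end{smallmatrix}\right)$ has
eigenvalues $\lambda:=9+4\sqrt5$ and $\lambda^{-1}$. After a rotation, we view
$A$ as the map $u+iv\mapsto\lambda u+i\lambda^{-1}v$ of $\C$, preserving a
lattice $\Lambda$. We write $w=u+iv$. The matrix is the identity modulo $4$,
so $A$ fixes each point of $(\frac14\Lambda)/\Lambda$.

Let $\Gamma$ be the group of maps $w\mapsto\pm w+w_0$, with $w_0\in\Lambda$.
Then $\C/\Gamma$ is a sphere. The image of $\frac12\Lambda$ consists of four
points $e_0,\dots,e_3$, where $e_0$ is the image of $0$. If $w_i$ lies over
$e_i$, then $z=(w-w_i)^2$ is a coordinate near $e_i$.

Form $D$ from $\C/\Gamma$ by replacing $e_0$ with the circle of real lines
through $0$. Near $\partial D$ we have coordinates $\sigma\ge0$ and
$\varphi\in\R/\pi\Z$, with $w=\sigma e^{i\varphi}$. The map $A$ is smooth in
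these coordinates. Fix a diffeomorphism from $D$ to the closed unit disk, and
use it to define distances, norms $\|\cdot\|$ and line segments in $D$. Let
$D^\circ$ be the interior of $D$, and let
$$D^\times\,:=\,D^\circ\backslash\{e_1,e_2,e_3\}
\,=\,(\C\backslash\tfrac12\Lambda)/\Gamma.$$

The quadratic forms $Q:=du^2-dv^2=\re(dw^2)$ and $|dw|^2$ descend to
$D^\times$. Near $\partial D$, the form $Q$ extends smoothly to the boundary,
and $|dw|^2=d\sigma^2+\sigma^2d\varphi^2$. Near $e_1,e_2,e_3$,
\begin{equation}\label{e-pole}
Q=\re\frac{dz^2}{4z},\qquad|dw|^2=\frac{|dz|^2}{4|z|}.
\end{equation}

A diffeomorphism $g$ of $D$ is {\bf monotone} if both of the following hold.
\begin{itemize}
\item[(M1)] It fixes $e_1,e_2,e_3$, and is homotopic to $A$ as a map
$D^\times\to D^\times$.
\item[(M2)] There are $c>0$, an integer $l\ge0$, and a finite set
$P\subseteq D^\circ$ containing $e_1,e_2,e_3$, such that, for all
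$x\in D^\times$ and $\xi\in T_xD$,
$$(g^*Q-Q)(\xi)\,\ge\,c\,\dist(x,\partial D)^2\,\dist(x,P)^l\,\|\xi\|^2.$$
\end{itemize}

\begin{lem}\label{l-base}
There is a monotone $g_0$ that equals $A$ near $\partial D$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$ be small. Choose a nondecreasing
$\psi:[0,\infty)\to[0,1]$ with $\psi(s)=s$ near $0$ and $\psi=1$ on
$[\varepsilon^2,\infty)$. Let $\phi_t$ be the flow of
$\dot w=(\log\lambda)\psi(|w|^2)\bar w$. For $0\le t\le1$, the diffeomorphism
$A^{-t}\phi_t$ is odd, and is the identity on $|w|\ge\lambda\varepsilon$.
Define $g_0$ by $w_i+w\mapsto Aw_i+\phi_1(w)$ for
$w_i\in(\frac12\Lambda)\backslash\Lambda$ and $|w|\le\lambda\varepsilon$, and
by $A$ elsewhere. In the coordinate $z=w^2$, the ODE reads
$\dot z=2(\log\lambda)|z|^2$ near $0$. So $g_0$ is a diffeomorphism of $D$.
The maps $A^{-t}\phi_t$ give (M1).

If a tangent vector $\xi$ at $w$ is carried by the flow, then
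$$\frac d{dt}Q(\xi)=(\log\lambda)\Big(2\psi(|w|^2)\,|\xi|^2
+4\psi'(|w|^2)\,(\re(\bar w\xi))^2\Big).$$
For $0\le t\le1$, both $|w|$ and $|\xi|$ change by bounded factors. So
$\phi_1^*Q-Q\ge c\min\{1,|w|^2\}|dw|^2$, for some $c>0$. Also,
$A^*Q-Q\ge(1-\lambda^{-2})|dw|^2$. The formulas for $|dw|^2$ now give (M2),
with $l=0$.
\end{proof}

\begin{lem}\label{l-conj}
Let $g$ be monotone. Then $g$ lifts to an odd homeomorphism $\tg=(u',v')$ of
$\C$ such that $\tg-A$ is $\Lambda$-periodic. Moreover,
\begin{itemize}
\item[(i)] $\partial_uu'\ge1$ and $\det D\tg>0$ off $\frac12\Lambda$, and
\item[(ii)] there is an odd homeomorphism $h$ of $\C/\Lambda$ with $h\tg=Ah$.
\end{itemize}
\end{lem}

\begin{proof}
Lift the homotopy in (M1), starting from $A$. This gives a lift $\tg$ on
$\C\backslash\frac12\Lambda$ with $\tg\gamma=(A\gamma A^{-1})\tg$, for all
$\gamma\in\Gamma$. It covers a diffeomorphism and is bijective on fibers, so it
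is a diffeomorphism. Both $\tg$ and $\tg^{-1}$ carry small punctured disks
about points of $\frac12\Lambda$ into small punctured disks. So $\tg$ extends
to a homeomorphism of $\C$. It is odd, and $\tg-A$ is periodic, hence bounded.
In particular, $\tg$ preserves orientation.

Applying (M2) to $\partial_u$ gives $|\partial_uu'|\ge1$ on the connected set
$\C\backslash\frac12\Lambda$. The sign is positive, because $u'-\lambda u$ is
bounded. This proves (i).

{\it Claim:} If $w_1\ne w_2$, then $Q(\tg w_1-\tg w_2)>Q(w_1-w_2)$.
{\it Proof of claim:} By (i), the map $(u',v)$ is a homeomorphism of the
plane, and a local diffeomorphism off $\frac12\Lambda$. Let
\begin{equation}\label{e-mixed}
F:=(u,v')\circ(u',v)^{-1}.
\end{equation}
(In linear algebra, this is known as the Potapov--Ginzburg transform.) The
inequality $\tg^*Q>Q$ can be written $du^2+dv'^2<du'^2+dv^2$. So $DF$ has
operator norm less than $1$ off a closed discrete set. Integrating along a
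segment gives $|F(a)-F(b)|<|a-b|$ for $a\ne b$. Squaring and rearranging gives
the claim. {\it End of proof of claim.}

We use Franks' semiconjugacy \cite{Fr}:
$$h:=\lim_{n\to\infty}\,
(\lambda^{-n}\,u\circ\tg^n,\ \lambda^{-n}\,v\circ\tg^{-n}).$$
Consecutive terms differ by periodic maps of size $O(\lambda^{-n})$. So $h$ is
continuous and odd, $h-\Id$ is periodic, and $h\tg=Ah$.

Suppose $h(w_1)=h(w_2)$ and $w_1\ne w_2$. Then
$\delta_n:=\tg^nw_1-\tg^nw_2$ is bounded for $n\in\Z$. By the claim,
$Q(\delta_n)$ is strictly increasing. So $|Q(\delta_n)|$, and hence
$|\delta_n|$, is bounded away from $0$ on some half-line of integers $n$. For
those $n$, the pairs $(\tg^nw_1,\tg^nw_2)$ lie, modulo $\Lambda$, in a compact
set of pairs of distinct points. By the claim, the increments
$Q(\delta_{n+1})-Q(\delta_n)$ then have a positive lower bound. This
contradicts boundedness.

Thus $h$ is injective on $\C$. It commutes with translation by $\Lambda$, so
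it induces a continuous injection of $\C/\Lambda$ into itself. By invariance
of domain, this is a homeomorphism.
\end{proof}

\begin{cor}\label{c-orbit}
Let $g$ be monotone. Let $U,U'\subseteq D^\circ$ be nonempty and open, and let
$P\subseteq D^\circ$ be finite. Then $g$ has a periodic orbit
$O\subseteq D^\times\backslash P$ that meets $U$ and $U'$ and has the following
property. If $q:=\#O$ and $w$ lies over $O$, then $\tg^q(w)\in w+\Lambda$.
\end{cor}

\begin{proof}
Remove from $U$ the finitely many periodic orbits that meet
$P\cup\{e_1,e_2,e_3\}$. Let $\hat U,\hat U'$ be the images under $h$ of the
preimages of $U,U'$ in $\C/\Lambda$. A hyperbolic toral automorphism is
topologically transitive, so some $\hat U\cap A^{-n}\hat U'$ is nonempty. This
open set contains a point $y$ of order $2^m$, with $m\ge2$. The point $y$ is
periodic. No power of $A$ maps $y$ to $-y$, because $A$ fixes $2^{m-2}y$, which
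has order $4$. So the $\tg$-orbit of $h^{-1}(y)$ projects injectively to
$\C/\Gamma$. Let $O$ be its image.
\end{proof}

\section{Results about admissible diffeomorphisms}

A diffeomorphism of $D$ is {\bf admissible} if it is conjugate, by a
diffeomorphism of $D$, to a monotone one.

\begin{lem}\label{l-stable}
Let $g$ be admissible. There are a finite set $P\subseteq D^\circ$ and an
integer $m$ with the following property. Let diffeomorphisms $g_j$ converge to
$g$ in $C^\infty$. Assume that each $g_j$ agrees with $g$ to order $m$ on $P$
and to order $3$ on $\partial D$. Then $g_j$ is admissible for large $j$.
\end{lem}

\begin{proof}
After a conjugation, $g$ is monotone. Take $P$ and $l$ from (M2), and let
$m:=l+1$. Let $T_j:=g_j^*Q-g^*Q$. To get (M2) for $g_j$, it is enough to find
$\varepsilon_j\to0$ with
$$\|T_j(x)\|\le\varepsilon_j\dist(x,\partial D)^2\dist(x,P)^l.$$
Outside fixed small neighborhoods of $e_1,e_2,e_3$, the forms $T_j$ are smooth
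and tend to $0$ in $C^\infty$. There, their $2$-jets vanish on $\partial D$ and
their $l$-jets vanish on $P$, so Taylor's Theorem gives the estimate. In the
coordinate $z$ near $e_i$, there are $c>0$ and $\varepsilon_j'\to0$ such that
$$|g(z)|\ge c|z|,\quad|g_j(z)-g(z)|\le\varepsilon'_j|z|^{m+1},\quad
\|Dg_j(z)-Dg(z)\|\le\varepsilon'_j|z|^m.$$
By \eqref{e-pole}, $\|T_j(z)\|=O(\varepsilon'_j|z|^{m-1})$, as required.

The first two inequalities, and uniform convergence elsewhere, show that, for
large $j$ and all $x\in D^\times$, the segment from $g(x)$ to $g_j(x)$ lies in
$D^\times$. This gives (M1).
\end{proof}

\begin{lem}\label{l-local}
Let $\phi=(u',v')$ be a diffeomorphism between neighborhoods of $0$ in $\C$,
fixing $0$. Assume that, at $0$, we have $\partial_uu'>0$ and $\det D\phi>0$,
and that $\phi^*Q-Q$ is positive definite. Let $k\ge1$. Then there is a
diffeomorphism $\kappa$, supported in an arbitrarily small neighborhood of
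$0$, such that $\hat\phi:=\phi\kappa$ satisfies:
\begin{itemize}
\item[(i)] $\hat\phi$ agrees with the identity to order $k$ at $0$, and
\item[(ii)] for some $c>0$, $\hat\phi^*Q-Q\ge c|w|^{2k}|dw|^2$ on a
neighborhood of $\{0\}\cup\supp\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\scrk$ be the open convex set of $2\times2$ matrices with positive
diagonal entries and operator norm less than $1$. Define $F$ near $0$ by
\eqref{e-mixed}. The diagonal entries of $DF$ are $1/\partial_uu'$ and
$(\det D\phi)/\partial_uu'$. So $DF\in\scrk$ on a small closed square $\Sigma$
centered at $0$, with sides parallel to the axes.

Given $\varepsilon>0$, choose $\chi:\R^2\to[0,1]$, supported in
$B(\varepsilon)$ and equal to $1$ near $0$, with
$|a|\,|d\chi(a)|\le\varepsilon$. (Use a slowly varying function of $\log|a|$.)
On $B(\varepsilon)$, the derivative of $\chi(a)a/2+(1-\chi(a))F(a)$ is within
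$O(\varepsilon)$ of the segment from $\frac12\Id$ to $DF(0)$. For small
$\varepsilon$, it therefore lies in $\scrk$ throughout $\Sigma$.

This new map equals $a/2$ on some $B(s_0)$. There, replace it by
$\psi(|a|)a/|a|$, where $\psi(s)=s-s^{2k+1}$ near $0$, $\psi(s)=s/2$ near
$s_0$, and $0<\psi'<1$ on $(0,s_0]$. The derivative of the replacement is
symmetric, with eigenvalues $\psi'(|a|)$ and $\psi(|a|)/|a|$. We obtain
$\hat F=(\hat F_1,\hat F_2)$, equal to $F$ near $\partial\Sigma$ and to
$(1-|a|^{2k})a$ near $0$, with $D\hat F\in\scrk$ off $0$.

Put $\Theta_1(a):=(\hat F_1(a),a_2)$ and $\Theta_2(a):=(a_1,\hat F_2(a))$. The
diagonal entries of $D\hat F$ are positive, so these are embeddings of
$\Sigma$. They agree near $\partial\Sigma$ with the embeddings made in the same
way from $F$, and so have the same images. Thus
$\hat\phi:=\Theta_2\Theta_1^{-1}$ has the form $\phi\kappa$, with $\kappa$
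supported in the interior of $\Theta_1(\Sigma)$. Since
$\Theta_2-\Theta_1=O(|a|^{2k+1})$, (i) holds. Finally,
$$\Theta_2^*Q-\Theta_1^*Q=|da|^2-|d\hat F|^2.$$
This is positive definite off $0$, and is at least $|a|^{2k}|da|^2$ near $0$.
So (ii) holds.
\end{proof}

The next lemma flattens an orbit at each of its points, and then uses a
conjugation to move all of the change close to one point.

\begin{lem}\label{l-flatten}
Let $g$ be admissible. Let $U,U'\subseteq D^\circ$ be nonempty and open, let
$P\subseteq D^\circ$ be finite, and let $k\ge1$. Then there are a smooth closed
disk $\Delta\subseteq U'\backslash P$ and a diffeomorphism $\kappa$, supported
in the interior of $\Delta$, such that $g\kappa$ is admissible and has a
$k$-flat orbit meeting $U$ and $U'$.
\end{lem}

\begin{proof}
We may assume that $g$ is monotone and that $P$ contains the finite set of
(M2). Let $O=\{x_1,\dots,x_q\}$ be given by \cref{c-orbit}, numbered so that
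$g(x_i)=x_{i+1}$ (indices modulo $q$) and $x_q\in U'$. Choose a closed disk
$\Delta_q\subseteq U'$ about $x_q$, so small that the disks
$\Delta_i:=g^{i-q}(\Delta_q)$, for $1\le i\le q$, are pairwise disjoint and lie
in $D^\times\backslash P$.

Let $w_1$ lie over $x_1$. Use $w-\tg^{i-1}(w_1)$ as a coordinate near $x_i$.
Since $\tg^q(w_1)\in w_1+\Lambda$, the indices $1$ and $q+1$ give the same
coordinate. By \lref{l-conj}(i) and (M2), \lref{l-local} applies to $g$ at each
$x_i$. We obtain $\hat g$ such that $O$ is a $k$-flat orbit of $\hat g$, and
$g^{-1}\hat g$ is supported in the interiors of the $\Delta_i$. A change inside
disks preserves (M1). By \lref{l-local}(ii), (M2) holds with the set $P\cup O$
and the exponent $\max\{l,2k\}$. So $\hat g$ is monotone.

Define $H:=\hat g^{\,i-1}g^{1-i}$ on $\Delta_i$, and $H:=\Id$ elsewhere. This
is a diffeomorphism of $D$ that fixes each $x_i$ and is the identity on
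$\Delta_1$. By definition, $\hat gH=Hg$ on $\Delta_i$ for $i<q$. If $x$ lies in
no $\Delta_i$, then $g(x)\notin\Delta_2\cup\dots\cup\Delta_q$, so
$\hat gH(x)=g(x)=Hg(x)$. Hence $H^{-1}\hat gH=g$ off $\Delta_q$. Let
$\kappa:=g^{-1}H^{-1}\hat gH$, and let $\Delta$ be slightly larger than
$\Delta_q$.
\end{proof}

\section{The vector fields $X_\alpha$ on $\R^3$}

Write points of $\R^3=\C\times\R$ as $(re^{2\pi i\theta},y)$. The vector fields
$\partial_\theta$, $r\partial_r$, $\partial_y$ and the function $r^4$ are
polynomial on $\R^3$. For $\alpha=(a,b):\R^3\to\R^2$, define
$$X_\alpha:=\partial_\theta+(\log\lambda)(r\partial_r-2y\partial_y)
+r^4(a\,r\partial_r+b\,\partial_y).$$
In this section and the next, $\scrc$ is the space of compactly supported maps
$\R^3\to\R^2$; the group $K$ of \S\ref{s-approx} is trivial.

Let $\Pi:=\{(r,y)\,|\,r\ge0\}$ be the half-plane $\theta=0$, and let
$\Pi^\circ$ be the part where $r>0$. Let $*\in\partial D$ represent the line
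$u=0$. The formula $w=r(1+iy)$ defines a diffeomorphism from a neighborhood of
$\partial\Pi$ onto a neighborhood of $(\partial D)\backslash\{*\}$. Some
diffeomorphism $\Pi\to D\backslash\{*\}$ has the same boundary values. By (T3),
we may choose it to agree with the formula near $\partial\Pi$. From now on, we
use it to identify $\Pi$ with $D\backslash\{*\}$. Then $\Pi^\circ=D^\circ$ and,
near $\partial\Pi$,
\begin{equation}\label{e-linear}
u\partial_u-v\partial_v=r\partial_r-2y\partial_y.
\end{equation}

\begin{lem}\label{l-fields}
There is a map $\alpha_0:\R^3\to\R^2$ such that, for all
$\alpha\in\alpha_0+\scrc$, the field $X_\alpha$ is complete and its time one
map on $\Pi$ extends to a diffeomorphism $g_\alpha$ of $D$. Moreover:
\begin{itemize}
\item[(i)] $g_{\alpha_0}=g_0$, and all the $g_\alpha$ agree to order $3$ on
$\partial D$.
\item[(ii)] If $\alpha_j\to\alpha$, then $g_{\alpha_j}\to g_\alpha$ in
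$C^\infty$.
\item[(iii)] Let $\kappa$ be a diffeomorphism supported in the interior of a
smooth closed disk $\Delta\subseteq\Pi^\circ$. Then
$g_\alpha\kappa=g_{\alpha+\beta}$ for some $\beta\in\scrc$, supported in any
prescribed neighborhood of $\Delta$ in $\R^3$.
\item[(iv)] For finite $P\subseteq\Pi^\circ$ and $m\ge0$, the map $J_{P,m}$
that sends $\alpha$ to the $m$-jets of $g_\alpha$ at the points of $P$ is
regular, and is submersive at every $\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y$ be a vector field on $D$ that equals
$(\log\lambda)(u\partial_u-v\partial_v)$ near $\partial D$. It is tangent to
$\partial D$ and vanishes at $*$. Let $\phi^Y$ be its flow. Then
$(\phi_1^Y)^{-1}g_0$ is the identity near $\partial D$. Join the identity to it
by an isotopy $\kappa_\theta$ as in (T2), constant for $\theta$ near $0$ and
near $1$. The isotopy $\phi^Y_\theta\kappa_\theta$ ends at $g_0$. Its generator
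$Y_\theta$ equals $Y$ near $\partial D$, and also for $\theta$ near $0$ or $1$.
So $\partial_\theta+Y_\theta$ is a smooth vector field on the complement of the
axis $r=0$. By \eqref{e-linear}, it equals $X_{\alpha_0}$, for a map $\alpha_0$
that vanishes near the axis.

For $\alpha\in\alpha_0+\scrc$, write
$X_\alpha=\partial_\theta+Y^\alpha_\theta$. Then $Y_\theta^\alpha-Y_\theta$ is
smooth on $(\R/\Z)\times D$, vanishes near $*$, and has zero $3$-jet on
$\partial D$. So $Y_\theta^\alpha$ generates an isotopy $\phi_\theta$ of the
compact surface $D$, defined for all $\theta$ and fixing $*$. Thus $X_\alpha$
is complete, and $g_\alpha=\phi_1$. The variational equations and continuous
dependence give (i), (ii) and the regularity in (iv).

For (iii), use (T2) to join the identity to $\kappa$ by an isotopy
$\kappa_\theta$, supported in $\Delta$ and varying only for
$\theta\in[\varepsilon,2\varepsilon]$. The generator of
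$\phi_\theta\kappa_\theta$ differs from $Y_\theta^\alpha$ by a vector field
with compact support off the axis. This difference is therefore
$X_{\alpha+\beta}-X_\alpha$, for some $\beta\in\scrc$. For small $\varepsilon$,
its support is close to $\Delta$.

For submersivity, let $\eta$ be a compactly supported vector field on
$\Pi^\circ$, with flow $\psi$. Let $\rho$ go from $0$ to $1$, with $\rho'$
supported in $(0,1)$. The isotopy $\phi_\theta\psi_{s\rho(\theta)}$ has
generator $Y_\theta^\alpha+s\rho'(\theta)(\phi_\theta)_*\eta$. So there is
$\beta\in\scrc$ with $g_{\alpha+s\beta}=g_\alpha\psi_s$ for all $s$. The
derivative at $s=0$ is $(Dg_\alpha)\eta$, and its $m$-jets on $P$ can be
prescribed arbitrarily.
\end{proof}

\section{The iteration}

\begin{lem}\label{l-flow}
There is an entire $\omega:\R^3\to\R^2$ such that $X_\omega$ is complete, and
such that its flow $\Phi$ and the map $f:=\Phi_1|\Pi^\circ$ satisfy:
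\begin{itemize}
\item[(i)] The flow $\Phi$ is effective, and $f$ has infinite order.
\item[(ii)] For every $k$, the $k$-flat points of $f$ are dense in $\Pi^\circ$.
\item[(iii)] For every $k$ and every compact $C\subseteq\R^3$, the $k$-flat
points of $\Phi$ whose orbits are not contained in $C$ are dense in $\R^3$.
\end{itemize}
\end{lem}

\begin{proof}
Choose nonempty open sets $U_1,U_2,\ldots\subseteq\Pi^\circ$ such that every
nonempty open subset of $\Pi^\circ$ contains $U_n$ for infinitely many $n$.
Start with $\alpha_0$, with $\omega_0:=0$ and with $R_0:=0$. We construct
$\alpha_n\in\alpha_0+\scrc$, entire maps $\omega_n$, radii $R_n$ and finite
sets $O_n\subseteq\Pi^\circ$ such that:
\begin{itemize}
\item[(a)] $g_{\alpha_n}$ is admissible, and $\alpha_n=\omega_n$ on $B(3R_n)$.
\item[(b)] For $n\ge1$, we have $R_n\ge R_{n-1}+1$, and
$|\omega_n-\omega_{n-1}|\le2^{-n}$ on $B_\C(R_{n-1})$.
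\item[(c)] For $1\le j\le n$, trajectories of $X_{\alpha_n}$ that start in
$\overline{B(j)}$ stay in $B(R_j)$ for $|t|\le1$.
\item[(d)] For $1\le j\le n$, the set $O_j$ is a $j$-flat orbit of
$g_{\alpha_n}$ that meets $U_j$ and is not contained in $B(j)$.
\end{itemize}

Assume stage $n$ is done. Apply \lref{l-flatten} to $g_{\alpha_n}$, with
$k=n+1$ and
$$U=U_{n+1},\qquad U'=\Pi^\circ\backslash\overline{B(3R_n+n+1)},\qquad
P=O_1\cup\dots\cup O_n.$$
Let $O_{n+1}$ be the resulting orbit. By \lref{l-fields}(iii),
$g_{\alpha_n}\kappa=g_{\alpha'}$, for some $\alpha'$ that equals $\alpha_n$ on
$B(3R_n)$. Then $g_{\alpha'}$ is admissible, and $\alpha'$ satisfies (c) for
$j\le n$ and (d) for $j\le n+1$. Since $X_{\alpha'}$ is complete, we can choose
$R_{n+1}\ge R_n+1$ so that it satisfies (c) for $j=n+1$ as well.

Let $P'$ and $m$ be given by \lref{l-stable} for $g_{\alpha'}$. Enlarge them
so that $P'\supseteq O_1\cup\dots\cup O_{n+1}$ and $m\ge n+1$. Apply
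\lref{l-approx} to $\alpha'$, $\omega_n$ and $J_{P',m}$, with $R=R_n$ and
$R'=R_{n+1}$. Every term of the resulting sequence satisfies (d), because the
$m$-jets on $P'$ are unchanged. Late terms satisfy (a), by \lref{l-stable} and
\lref{l-fields}(i,ii). They satisfy (b) by \lref{l-approx}(iii), and (c) by
continuous dependence. Take a late term as $(\alpha_{n+1},\omega_{n+1})$.

By (b), the $\omega_n$ converge on compact subsets of $\C^3$ to an entire map
$\omega$. By (a), $X_{\alpha_n}\to X_\omega$ in $C^\infty$ on compact subsets
of $\R^3$. By (c), a trajectory of $X_\omega$ that starts in $\overline{B(j)}$
cannot leave $\overline{B(R_j)}$ while $|t|\le1$. So every trajectory is
defined for $|t|\le1$, and $X_\omega$ is complete. The time one maps converge
in $C^\infty$ on compact sets, so $O_j$ is a $j$-flat orbit of $f$. This proves
(ii).

The map $(t,x)\mapsto\Phi_t(x)$ is a local diffeomorphism from
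$\R\times\Pi^\circ$ onto the complement of the axis. It carries $\Id\times f$
to $\Phi_1$. Since $\dot\theta=1$, a point of $O_j$ has the same least period
for $\Phi$ as for $f$. So $\Phi_\R(O_j)$ consists of $j$-flat points of $\Phi$.
Any nonempty open subset of $\R^3$ contains, for some $t$, infinitely many of
the sets $\Phi_t(U_j)$. With (d), this proves (iii).

On the axis, $\Phi_t(0,y)=(0,\lambda^{-2t}y)$. The axis lies in the closure of
$\Pi^\circ$, so (i) follows.
\end{proof}

For the rest of this note, $\Phi$ and $f$ are as in \lref{l-flow}. Both are
$C^\omega$. Using $(\log r,y)$ as coordinates, we regard $f$ as a
diffeomorphism of $\R^2$.

\section{Results about noncompact groups}

\begin{lem}\label{l-center}
Let $G$ be a connected Lie group with noncompact center. Then $G$ has a closed
subgroup $H\cong K\times\R^m\times\R$, with $K$ compact, such that $G/H$ is a
Euclidean space and $(1_K,0,1)$ is central in $G$.
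\end{lem}

\begin{proof}
Apply (T4) to $G/Z(G)$, and let $H$ be the preimage in $G$ of the resulting
compact subgroup. Then $G/H$ is Euclidean. It is therefore simply connected,
so $H$ is connected. Since $\Ad(H)$ is compact, (T5) gives $H=K\times V$, with
$K$ compact and $V$ a vector group.

The noncompact closed subgroup $Z(G)$ of $H$ contains an element $(z,e)$ with
$e\ne0$. The element $z$ is central in $K$. After passing to a power,
$z=\exp\xi$, with $\xi$ in the Lie algebra of the center of $K$. Let $V'$ be a
complement to $\R e$ in $V$. Then $H$ is the direct product of $K$, $V'$ and
$\{(\exp t\xi,te)\,|\,t\in\R\}$.
\end{proof}

\begin{lem}\label{l-escape}
Let $G$ be a noncompact connected Lie group and let $K$ be a compact subgroup.
Give the Lie algebra $\Lg$ of $G$ an $\Ad(K)$-invariant inner product. Then
there are a closed connected normal subgroup $N$, with Lie algebra $\Ln$, a
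nonzero $\Ad(K)$-invariant subspace $W\subseteq\Ln$, and $\varepsilon>0$, with
the following property.

For each compact $C\subseteq G$, there is a constant $T_C$ such that, if
$w\in W$ and a path $c:[0,T]\to N$ satisfies
$$c(0)=1_G,\qquad c(T)\in C,\qquad|c^{-1}\dot c-w|\le\varepsilon|w|,$$
then $T|w|\le T_C$.
\end{lem}

\begin{proof}
After rescaling time, we need only treat $|w|=1$. Let $L$ be the solvable
radical of $G$.

{\it Case 1: $G/L$ is noncompact.} Let $\Ls$ be the Lie algebra of $G/L$, and
let $\pi$ be the adjoint representation of $G$ on $\Ls$. The compact group
$\pi(K)$ preserves some Cartan decomposition
$\Ls=\mathfrak k\oplus\mathfrak p$. By Weyl's theorem on compact semisimple Lie
algebras, $\mathfrak p\ne0$. Let $N:=G$. Let $W$ consist of the vectors that
are orthogonal to the Lie algebra of $L$ and project into $\mathfrak p$.

Let $w_0\in W$ be a unit vector. For the inner product given by the Cartan
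involution, $S:=d\pi(w_0)$ is symmetric, nonzero and traceless. So its largest
eigenvalue $\mu$ is positive. Choose $\nu\in(0,\mu)$ above all the other
eigenvalues. For $y\in\Ls$, let $y_+$ be the component in the $\mu$-eigenspace,
let $y_-:=y-y_+$, and let $q(y):=|y_+|^2-|y_-|^2$. Along solutions of
$\dot y=Sy$,
$$\dot q-2\nu q=2(\mu-\nu)|y_+|^2+2\langle(\nu-S)y_-,y_-\rangle.$$
This form is positive definite. So $\dot q\ge2\nu q$ along solutions of
$\dot y=S(t)y$, whenever $S(t)$ stays close enough to $S$. Apply this to
$y(t)=\pi(c(t))^{\mathsf T}y_0$, with $y_0$ a unit $\mu$-eigenvector. We find a
neighborhood of $w_0$ in $\Lg$ such that, if $c^{-1}\dot c$ stays in it, then
$\|\pi(c(T))\|\ge e^{\nu T}$.

Finitely many such neighborhoods cover the unit sphere of $W$. Choose
$\varepsilon$ so that the closed $\varepsilon$-ball about each point of that
sphere lies in one of them. Since $\pi(C)$ is bounded, so is $T$.

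{\it Case 2: $G/L$ is compact.} Then $L$ is noncompact. Let $L_0:=L$, and let
$L_{i+1}$ be the closure of $[L_i,L_i]$. These are closed connected normal
subgroups of $G$, and are eventually trivial. So some connected Abelian group
$L_i/L_{i+1}$ is noncompact. Let $N:=L_i$. Dividing $L_i/L_{i+1}$ by its
maximal torus gives a surjective homomorphism $\chi:N\to\R^d$, with $d\ge1$,
whose kernel is normal in $G$. Let $W$ be the orthogonal complement of
$\ker d\chi$ in $\Ln$. Let $\mu>0$ be the minimum of $|d\chi|$ on the unit
sphere of $W$, and let $\varepsilon:=\mu/(2\|d\chi\|)$. Then
$|\chi(c(T))|\ge\mu T/2$. Since $\chi(C\cap N)$ is bounded, so is $T$.
\end{proof}

\section{The skew product flow $\Psi$}

In this section, fix a noncompact connected Lie group $G$ and an integer
$p\ge1$. Take $K$ from (T4), and $N,W,\varepsilon$ from \lref{l-escape}. Embed
$K$ in some $\mathrm O(d)$, and let
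$$V:=W\oplus\R^{d\times d}\oplus\R^p.$$
Here $K$ acts by $\Ad$, by left multiplication and trivially, respectively. Let
$w=w(v)$ be the first component of $v\in V$. Let $V_0$ be the dense open set on
which $w\ne0$ and the second component is invertible. Then $K$ acts freely on
$V_0$, and $\dim(V_0/K)\ge p$.

Let $K$ act trivially on $\R^3$ and on $\R$. Now $\scrc$ denotes the space of
compactly supported equivariant maps $V\times\R^3\to\Ln\oplus\R$. For any
equivariant $\alpha=(a,b):V\times\R^3\to\Ln\oplus\R$, let
$$\xi_\alpha:=\Big(w+\frac{|w|^2}{1+|w|^2}\,a\ ,\ b\Big).$$
Define $c_\alpha(t,v,x)\in N\times\R$, for all $t\in\R$, by
$$c_\alpha^{-1}\,\partial_tc_\alpha=\xi_\alpha(v,\Phi_tx),\qquad
c_\alpha(0,v,x)=(1_G,0).$$
On $E:=(G\times\R)\times V\times\R^3$, we have the flow
$$\Psi_t((g,s),v,x):=\big((g,s)\,c_\alpha(t,v,x),\ v,\ \Phi_tx\big).$$
Let $G$ act on $E$ by left multiplication on $g$. Let $\kappa\in K$ act by
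$(g,s,v,x)\mapsto(g\kappa^{-1},s,\kappa v,x)$. Because $\xi_\alpha$ is
equivariant, these three actions commute.

We will need $\Psi$ to be proper. Where $w$ is not small, the coordinate $g$
ensures this. The coordinate $s$ is there to handle small $w$. For $x\in\R^3$,
let $\ell(x):=\min_t(|t|+|\Phi_tx|)$. This function is continuous, has compact
sublevel sets, and satisfies $\ell(\Phi_tx)\le\ell(x)+|t|$. Let $\Omega$ be the
closed set $\{(v,x)\,:\,|w(v)|^2\ell(x)\le1\}$. Consider the condition
\begin{equation}\label{e-star}
|a|\le\varepsilon\ \hbox{ everywhere},\qquad b\ge1/2\ \hbox{ on }\Omega.
\end{equation}

\begin{lem}\label{l-proper}
Assume \eqref{e-star}. Then $K\times\R$ acts freely and properly on $E$, and
$G$ acts effectively on $E/(K\times\R)$.
\end{lem}

\begin{proof}
Suppose that $e=(g,s,v,x)$ and $\Psi_Te$ lie in a given compact set, with
$T>0$. The $\Ln$-component of $\xi_\alpha$ is within $\varepsilon|w|$ of $w$.
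So, by \lref{l-escape}, there is $T_0$, depending only on the compact set, with
$T|w|\le T_0$ and $\ell(x)\le T_0$. For $0\le t\le T$,
$$|w|^2\,\ell(\Phi_tx)\le T_0^2(T_0+T)/T^2.$$
If $T$ is large, the right side is at most $1$, and then $s$ increases by at
least $T/2$ along the trajectory. So $T$ is bounded, and the action is proper.
Stabilizers are thus compact, so they lie in $K$, which acts freely.

Let $g$ act trivially on the quotient. Choose $v$ with $w(v)=0$ and with
invertible second component. Let $e:=(1_G,0,v,0)$. Then $ge=\kappa\Psi_Te$, for
some $\kappa\in K$ and $T\in\R$. Since $\{v\}\times\R^3\subseteq\Omega$, the
coordinate $s$ shows that $T=0$. Then $\kappa v=v$, so $\kappa=1_G$, so
$g=1_G$.
\end{proof}

Let $\gamma=(g,s,v,x)$ be a germ at $0$ of a map $\R^p\to E$. We call $\gamma$
{\bf $k$-good} if $v(0)\in V_0$, the germ $v$ induces an immersion into
$V_0/K$, and $x(0)$ is $k$-flat for $\Phi$. With $q$ the least period of
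$x(0)$, we then define a germ $\R^p\to N\times\R$ by
$$C_\alpha^\gamma(\tau):=c_\alpha(q,v(\tau),x(\tau)).$$

\begin{lem}\label{l-insert}
Let $\gamma$ be $k$-good, let $0<t_0<q$, and let $\scrn$ be a $K$-invariant
open neighborhood of $(v(0),\Phi_{t_0}x(0))$. Let $\alpha$ be equivariant, and
let $\zeta$ be a germ at $0$ of a map $\R^p\to\Ln\oplus\R$. Then there is
$\beta\in\scrc$, supported in $\scrn$, such that, for all $\mu\in\R$,
$$C^\gamma_{\alpha+\mu\beta}=\exp(\mu\zeta)\,C^\gamma_\alpha.$$
If the $\Ln$-component of $\zeta(0)$ is zero, then the $\Ln$-component of
$\beta$ can be made uniformly as small as we please.
\end{lem}

\begin{proof}
Let $\iota(\kappa,\tau,t):=(\kappa v(\tau),\Phi_tx(\tau))$. Choose a compact
interval $I\subseteq(0,q)$ about $t_0$ such that
$Z:=\iota(K\times\{0\}\times I)$ lies in $\scrn$. Choose an open interval
$I'\supseteq I$ with closure in $(0,q)$. Because $\gamma$ is $k$-good and $q$
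is the least period, $\iota$ embeds $K\times B\times I'$, for a small ball $B$
about $0$. For the same reason, $Z$ misses the compact set
$Z':=\iota(K\times\{0\}\times([0,q]\backslash I'))$.

Let $c(t,\tau):=c_\alpha(t,v(\tau),x(\tau))$. Let $\rho$ go from $0$ to $1$,
with $\rho'$ supported in $I$. Put
$$\delta(t,\tau):=\rho'(t)\,\Ad(c(t,\tau)^{-1})\,\zeta(\tau),\qquad
c_\mu(t,\tau):=\exp(\mu\rho(t)\zeta(\tau))\,c(t,\tau).$$
Then
\begin{equation}\label{e-gauge}
c_\mu^{-1}\partial_tc_\mu=c^{-1}\partial_tc+\mu\delta.
\end{equation}

The function $\iota(\kappa,\tau,t)\mapsto\kappa\delta(t,\tau)$ is equivariant
on the submanifold $\iota(K\times B\times I')$. Extend it to an invariant
neighborhood of $Z$, and average over $K$. Multiply by an invariant cutoff
function, with values in $[0,1]$, that equals $1$ near $Z$ and has compact
support in $(\scrn\cap(V_0\times\R^3))\backslash Z'$. Call the result
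$\hat\delta$. For $\tau$ near $0$ and all $t\in[0,q]$, we have
$\hat\delta(\iota(1_G,\tau,t))=\delta(t,\tau)$. Indeed, the cutoff is $1$ when
$t\in I$, and both sides vanish when $t\notin I$.

Since $w\ne0$ on $\supp\hat\delta$, there is $\beta\in\scrc$, with the same
support, such that $\xi_{\alpha+\mu\beta}=\xi_\alpha+\mu\hat\delta$. Now
\eqref{e-gauge} gives the required formula. If the $\Ln$-component of
$\zeta(0)$ is zero, then the $\Ln$-component of the extension vanishes on $Z$.
Shrinking the support of the cutoff gives the last assertion.
\end{proof}

\begin{lem}\label{l-cocycle}
There is an entire equivariant $\alpha$, satisfying \eqref{e-star}, with the
following property. For each $k\ge1$, there is a dense set of
$\delta\in T_p^kE$ such that $\Psi_q\delta=h\delta$ for some $q>0$ and
$h\in G$.
\end{lem}

\begin{proof}
Choose integers $k_n\ge1$ and nonempty open sets $\scro_n\subseteq T_p^{k_n}E$
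that include a base for the topology of each $T_p^kE$, $k\ge1$. Let
$\alpha_0=\omega_0$ be the constant $(0,1)$. We construct
$\alpha_n\in\alpha_0+\scrc$, entire equivariant maps $\omega_n$, germs
$\gamma_n=(g_n,s_n,v_n,x_n)$ and elements $h_n\in N$ such that:
\begin{itemize}
\item[(a)] $\alpha_n$ satisfies \eqref{e-star} with strict inequalities, and
$\alpha_n=\omega_n$ on $B(3n)$.
\item[(b)] For $n\ge1$, $|\omega_n-\omega_{n-1}|\le2^{-n}$ on $B_\C(n-1)$.
\item[(c)] For $1\le j\le n$, the germ $\gamma_j$ is $k_j$-good and its
$k_j$-jet lies in $\scro_j$. The orbits $Kv_j(0)$ are distinct.
\item[(d)] For $1\le j\le n$, the germ $C_{\alpha_n}^{\gamma_j}$ agrees with
$(g_j^{-1}h_jg_j,0)$ to order $k_j$ at $0$.
\end{itemize}

Assume stage $n$ is done. Choose $\gamma=(g,s,v,x)$ with jet in $\scro_{n+1}$.
The conditions that (c) imposes on $v$ hold on a dense set of jets, so we may
assume them. By \lref{l-flow}(iii), after a small translation of $x$, the point
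$x(0)$ is $k_{n+1}$-flat and its orbit is not contained in the compact set
$\overline{B(3n)}\cup\{\ell\le|w(v(0))|^{-2}\}$. Let $\gamma_{n+1}:=\gamma$.
Let $\scrn$ be the complement in $V\times\R^3$ of
$$\Omega\ \cup\ \overline{B(3n)}\ \cup\ \bigcup_{j\le n}(Kv_j(0)\times\R^3).$$
Then $(v(0),\Phi_{t_0}x(0))\in\scrn$, for some $t_0\in(0,q)$.

Write $C_{\alpha_n}^\gamma=(C',C'')$, and let $h_{n+1}:=g(0)C'(0)g(0)^{-1}$.
Because $N$ is normal, the germ $g^{-1}h_{n+1}g\,(C')^{-1}$ takes values in
$N$. It equals $1_G$ at $0$, so it can be written $\exp\zeta'$, where $\zeta'$
takes values in $\Ln$ and $\zeta'(0)=0$. Apply \lref{l-insert} with
$\zeta:=(\zeta',-C'')$, and let $\alpha':=\alpha_n+\beta$. Then $\alpha'$
satisfies (d) for $j=n+1$. By the choice of $\scrn$, it still satisfies (d) for
$j\le n$, and it equals $\alpha_n$ on $\Omega\cup B(3n)$. The $\Ln$-component
of $\alpha_n$ has compact support, so its maximum norm is less than
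$\varepsilon$. We take the $\Ln$-component of $\beta$ so small that $\alpha'$
satisfies \eqref{e-star} strictly.

Let $J(\alpha)$ be the list of the $k_j$-jets of $C_\alpha^{\gamma_j}$, for
$j\le n+1$. This map is regular. To see that it is submersive at $\alpha'$,
apply \lref{l-insert} to one $\gamma_j$, with a neighborhood that misses
$Kv_i(0)\times\R^3$ for all $i\ne j$. Only the $j$th entry of $J$ changes. As
$\zeta$ varies, its derivative in $\mu$ runs over the whole tangent space of
$T_p^{k_j}(N\times\R)$.

Apply \lref{l-approx} to $\alpha'$, $\omega_n$ and $J$, with $R=n$ and
$R'=n+1$. Late terms of the resulting sequence satisfy (a)--(d). Take one as
$(\alpha_{n+1},\omega_{n+1})$.

By (a) and (b), the $\alpha_n$ converge, in $C^\infty$ on compact sets, to an
entire equivariant $\alpha$. It satisfies \eqref{e-star}, and (d) for all $j$.
Let $q_j$ be the least period of $x_j(0)$. Then
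$$\Psi_{q_j}\circ\gamma_j
=\big((g_j,s_j)\,C_\alpha^{\gamma_j},\ v_j,\ \Phi_{q_j}\circ x_j\big).$$
By (d) and the flatness of $x_j(0)$, this agrees to order $k_j$ with
$(h_jg_j,s_j,v_j,x_j)=h_j\gamma_j$.
\end{proof}

\section{Results about freeness}

The next lemma also follows from the generic freeness theorem of \cite{A4} and
the Slice Theorem. We give a direct proof.

\begin{lem}\label{l-compact}
For all $p\ge1$, the $p$-jet conjecture holds for every compact Lie group $G$.
\end{lem}

\begin{proof}
Let $G$ have a fixpoint rare action on $M$, with $n:=\dim M>p$. Use normal
coordinates at a point, for an invariant metric. The stabilizer of that point
acts linearly and orthogonally in these coordinates. It acts faithfully, by
fixpoint rarity. With $\epsilon_1,\dots,\epsilon_{n-p}$ the standard basis of
$\R^{n-p}$, define $F:\R^p\to\R^{n-p}$ by
$$F(x):=\sum_{j=1}^{n-p}|x|^{2j}\epsilon_j+\sum_{i=1}^px_i^{2i+1}\epsilon_1.$$
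Suppose $g\in G$ fixes the $2n$-jet at $0$ of the graph of $F$. Then $g$
preserves the tangent space $\R^p$, so it acts as some
$(a,b)\in\mathrm O(p)\times\mathrm O(n-p)$. Since $\deg F\le2n$, we get
$bF(x)=F(ax)$. The terms of even degree give $b=\Id$, and then those of odd
degree give $a=\Id$. So some point of $J^{2n}(M,p)$ has trivial stabilizer. By
the Slice Theorem, such points form an open set.
\end{proof}

\begin{lem}\label{l-low}
A fixpoint rare action of $\Z$ on a $1$-manifold $M$, or of $\R$ on a manifold
$M$ of dimension $1$ or $2$, is free on a nonempty open subset of $F_1M$.
\end{lem}

\begin{proof}
First consider $\Z$, and fix a component of $M$. If it contains a periodic
point, then some nonzero element preserves the component and its orientation.
The periodic points of an orientation preserving homeomorphism of a line or
circle all have the same period. So the periodic points in the component form
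a closed set with empty interior. All other points of the component have
trivial stabilizer.

Now let $\phi$ be a fixpoint rare flow, generated by $X$, for which the
conclusion fails. Let $T$ be the set of points at which some $\phi_t$, with
$t\ne0$, agrees with the identity to order $1$. Then $T$ is invariant and
dense. The zeros of $X$ are nowhere dense, so we may choose $x\in T$ with
$X(x)\ne0$. If $\dim M=1$, then the orbit of $x$ is open and is fixed pointwise
by some $\phi_t$, $t\ne0$. This is a contradiction.

So let $\dim M=2$, and let $I$ be a short compact transversal arc with $x$ in
its interior. Near $x$, the square of the Poincar\'e map of the orbit of $x$ is
increasing. It has the form $y\mapsto\phi_{\tau(y)}(y)$, with $\tau$ smooth and
positive. If it moves a point $y$ near $x$, then iterating it or its inverse
gives infinitely many points of the orbit of $y$ between $y$ and $x$. Such a
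$y$ is not periodic. But $T\cap I$ is dense in $I$, so $\phi_{\tau(y)}(y)=y$
for all $y\in I$ near $x$.

For $y_0\in T\cap I$ near $x$, some $\phi_{n\tau(y_0)}$, with $n\ge1$, has
identity derivative at $y_0$. Differentiating $\phi_{n\tau(y)}(y)=y$ at $y_0$
gives $n\tau'(y_0)X(y_0)=0$. So $\tau$ is constant near $x$. Then
$\phi_{\tau(x)}$ fixes a neighborhood of $x$ pointwise, a contradiction.
\end{proof}

\section{The counterexamples}

The first theorem contains \cite[Theorem 18.1]{A1}. For $G=Z=\Z$, its manifold
is $\R^2$.

\begin{thm}\label{t-induced}
Let $G$ be a Lie group, and let $Z$ be an infinite cyclic closed subgroup of
its center. Then $G$ has a fixpoint rare $C^\omega$ action on a $C^\omega$
manifold $M$ such that:
\begin{itemize}
\item[(i)] for every $k\ge0$, the points of $F_kM$ with infinite stabilizer in
$Z$ are dense, and
\item[(ii)] $M$ is a fiber bundle over $G/Z$ with fiber $\R^2$.
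\end{itemize}
\end{thm}

\begin{proof}
Let a generator $z$ of $Z$ act on $\R^2$ by $f$, and let $M:=G\times_Z\R^2$.
Then (ii) holds. As $z$ is central, $z^n[g,x]=[g,f^n(x)]$. An element of $G$
that fixes a point of $M$ fixes a point of $G/Z$, so it is some $z^n$. If it
fixes a nonempty open set pointwise, then so does $f^n$. Since $f$ is
$C^\omega$ and of infinite order, this forces $n=0$. So the action is fixpoint
rare.

If $x$ is $k$-flat for $f$, with period $q$, then $z^q$ agrees with the
identity to order $k$ at each $[g,x]$. So $z^q$ fixes every $k$th order frame
there. By \lref{l-flow}(ii), these frames are dense.
\end{proof}

\begin{thm}\label{t-center}
Let $G$ be a connected Lie group with noncompact center. Then $G$ has an
effective $C^\omega$ action on a Euclidean space $M$ that is $p$-degenerate for
all $p\ge1$. In particular, no frame bundle or submanifold jet bundle of $M$
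has a nonempty open subset on which the action is free. For $G=\R$, we can take
$M=\R^3$.
\end{thm}

\begin{proof}
Take $H=K\times\R^m\times\R$ from \lref{l-center}. Let $K\times\R^m$ act
effectively on a vector space $V$, by the product of a faithful representation
of $K$ and the translation action of $\R^m$. Let the last factor of $H$ act on
$\R^3$ by $\Phi$. Put $M:=G\times_H(V\times\R^3)$. This is a fiber bundle over
the Euclidean space $G/H$, so it is trivial, and $M$ is Euclidean. An element
of $G$ that acts trivially lies in $H$ and acts trivially on $V\times\R^3$. So
the action is effective.

The central element $z:=(1_K,0,1)$ acts by $z[g,v,x]=[g,v,\Phi_1x]$. If $x$ is
$k$-flat for $\Phi$, with period $q$, then $z^q$ agrees with the identity to
order $k$ at $[g,v,x]$. So the noncompact closed group generated by $z^q$ fixes
every element of $T_p^kM$ over that point. By \lref{l-flow}(iii), these points
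are dense. For $G=\R$, we have $H=G$, and we take $V=\{0\}$.
\end{proof}

\begin{thm}\label{t-jets}
Let $G$ be any noncompact connected Lie group, and let $p\ge1$. Then $G$ has an
effective $p$-degenerate $C^\omega$ action on a Euclidean space $M$ with
$\dim M>p$. In particular, for every $k\ge0$, the points of $J^k(M,p)$ with
noncompact stabilizer are dense.
\end{thm}

\begin{proof}
Take $\alpha$ from \lref{l-cocycle}, and let $M_0:=E/(K\times\R)$. The flow
$\Psi$ is $C^\omega$. So, by \lref{l-proper}, $M_0$ is a $C^\omega$ manifold
with an effective $C^\omega$ action of $G$.

Let $k\ge1$. The surjective submersion $E\to M_0$ induces a continuous
equivariant surjection $T_p^kE\to T_p^kM_0$. If $\Psi_q\delta=h\delta$, with
$q>0$, then $h$ fixes the image of $\delta$. Let $e\in E$ be the base point of
$\delta$. Then $h^ne=\Psi_{nq}e$, which leaves every compact set as
$n\to\infty$, by properness. So the image of $\delta$ has noncompact
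stabilizer. By \lref{l-cocycle}, these images are dense in $T_p^kM_0$. The case
$k=0$ follows by projection. Thus $M_0$ is $p$-degenerate.

Let $M:=M_0\times\R$, with $G$ acting trivially on $\R$. This action is again
effective and $p$-degenerate. The map $E/K\to M_0$ is a principal $\R$-bundle,
hence trivial. So $M$ is diffeomorphic to $E/K$. This is a vector bundle, with
fiber $\R\times V\times\R^3$, over the Euclidean space $G/K$. So $M$ is
Euclidean, and $\dim M>p$.
\end{proof}

\begin{cor}\label{c-class}
Let $G$ be a connected Lie group and let $p\ge1$.
\begin{itemize}
\item[(i)] The $p$-jet conjecture holds for $G$ iff $G$ is compact.
\item[(ii)] (Adams) The frame conjecture holds for $G$ iff the center of $G$ is
compact.
\item[(iii)] Both equivalences remain true if the conjectures are restricted to
effective $C^\omega$ actions on Euclidean spaces.
\end{itemize}
\end{cor}

\begin{proof}
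The $p$-jet conjecture holds for compact groups by \lref{l-compact}. The frame
conjecture holds for connected groups with compact center by \cite{A3}. In all
other cases, \tref{t-jets} and \tref{t-center} give $C^\omega$ counterexamples
on Euclidean spaces.
\end{proof}

\end{document}
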